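# Awareness Versus Impossible Worlds: A Complete Classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Halpern and Pucella showed that awareness and impossible worlds, two standard treatments of logical omniscience, can differ in expressive power. They considered one agent, frames satisfying the K45 conditions, and probabilities of propositional formulas. We compare the two approaches for any number of agents, all fifteen frame classes of the modal cube, and arbitrary nesting of knowledge and probability. Without probability, the approaches are equi-expressive except over KD4, KD5, and KD45. With probability, impossible worlds are strictly more expressive except over the same three classes, where the approaches are incomparable. In every case we give a complete axiomatization without provability side conditions and determine the complexity of satisfiability. Without probability, our axiomatizations are finite. We also correct six of the earlier completeness claims.

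## 1 Introduction

An agent in a Kripke structure knows every consequence of what she knows. Two well-known ways to avoid this *logical omniscience* keep the structure but weaken its hold on knowledge:

- *awareness* [FH88], where the agent can know only formulas on a given list;
- *impossible worlds* [Ra82], where the agent may entertain worlds that do not respect logic.

When accessibility is unconstrained, the two approaches describe the same states of knowledge [Wa90, FHMV95]. Sillari [Si08] extended this equivalence to neighborhood semantics and to quantified languages.

Halpern and Pucella [HP07] (HP from now on) found that the equivalence fails over KD45. They proposed axiom systems for the single-agent K45, KD45, and S5 cases. Following observations of Cozic [Co05], they also treated probabilities of propositional formulas. Their KD45 systems use axioms of unbounded length, whose side conditions refer to provability in a second system.

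We remove the restrictions on agents, frames, and nesting, and we eliminate those side conditions. The following results hold for every number $n\ge1$ of agents.

1. **Expressiveness.** Without probability, the two approaches over the fifteen frame classes give exactly eight logics. The approaches differ exactly over KD4, KD5, and KD45, so seriality alone does not separate them. With probability, they are incomparable over those three classes, and impossible worlds are strictly more expressive over every other serial class (Corollaries 3.3 and 4.5).
2. **Axioms.** Each of the eight logics has a finite, strongly complete system of schematic axioms and rules (Theorem 3.5). We also axiomatize every probabilistic class, with arbitrary nesting (Theorems 4.2 and 4.4).
3. **Optimality.** Some of our systems use a rule that preserves validity in the class but not validity in a single structure. In exactly those cases, no system of bounded size avoids such rules (Theorem 3.7 and Corollary 4.6).
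4. **Complexity.** Satisfiability is PSPACE-complete for probabilistic awareness structures with $n\ge2$, and NP-complete in all other cases (Corollaries 3.8 and 4.7).

The single-agent case also needs repair. HP's system for KD45 impossible-worlds structures is incomplete, as are all five of their probabilistic systems (Examples 3.6 and 4.1). These corrections and all statement numbers refer to the 2007 arXiv version. We make no claim about the wording of the later journal version.

Several ingredients come from earlier work. Our structures with a single possible successor iterate a construction of HP, and our way of distributing probability over impossible worlds is also theirs. The probability axioms and the reduction to linear inequalities come from [FHM90, FH94]. Unbounded families of consistency rules are familiar in non-normal modal logic [DLOP20]; see [KK26] for recent work on consistency principles without replacement of equivalents. Our finite rule is in the spirit of Gabbay's fresh-variable rule [Ga81], but it needs no freshness condition.

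## 2 The Two Approaches: A Review

Fix agents $1,\dots,n$ and a countably infinite set $\Phi$ of primitive propositions. The language $\mathcal L^K_n$ is the closure of $\Phi$ under $\neg$, $\wedge$, and $K_1,\dots,K_n$. Other connectives are abbreviations, and $\mathit{true}$ stands for any formula of the form $\xi\Rightarrow\xi$.

### 2.1 Frames

A *frame* consists of a nonempty set $W$ of possible worlds, a disjoint set $Z$ of impossible worlds, and sets $R_i(w)\subseteq W\cup Z$ for each agent $i$ and $w\in W$. We consider five conditions. Each is required for all $i$, all $w\in W$, and all $v\in R_i(w)\cap W$:

- D: $R_i(w)\cap W\ne\varnothing$;
- T: $w\in R_i(w)$;
- B: $w\in R_i(v)$;
- 4: $R_i(v)\subseteq R_i(w)$;
- 5: $R_i(w)\subseteq R_i(v)$.

If $Z=\varnothing$, these are seriality, reflexivity, symmetry, transitivity, and the Euclidean property. The usual implications among them hold for arbitrary $Z$, with the usual proofs. We therefore get the fifteen frame classes of the modal cube, which we divide into three groups:

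- *nonserial*: K, KB, K4, K5, K45, KB5;
- *properly serial*: KD, KDB, KD4, KD5, KD45;
- *reflexive*: T, KTB, S4, S5.

HP have one agent and a single set $W'$ in place of the sets $R_1(w)$. Under conditions 4 and 5, the part of a frame generated by a world has that form, so our definitions extend theirs. Their class KD45$^-$ is K45 with the sets $R_i(w)$ nonempty.

A structure adds a truth assignment $\pi(w)$ for each $w\in W$. At possible worlds, primitive propositions, $\neg$, and $\wedge$ are interpreted classically. Validity and satisfiability always refer to possible worlds.

### 2.2 Awareness

An *awareness structure* has $Z=\varnothing$ and a set $\mathcal A_i(w)$ of formulas for each $i$ and $w$. The formula $K_i\varphi$ holds at $w$ iff $\varphi\in\mathcal A_i(w)$ and $\varphi$ holds throughout $R_i(w)$. We write $\mathrm{Aw}(\Lambda)$ for the awareness structures with frames in the class $\Lambda$.

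### 2.3 Impossible Worlds

An *impossible-worlds structure* has a set $\mathcal C(z)$ of formulas for each $z\in Z$. The formulas true at $z$ are exactly those in $\mathcal C(z)$. The formula $K_i\varphi$ holds at $w\in W$ iff $\varphi$ holds throughout $R_i(w)$. We write $\mathrm{Imp}(\Lambda)$ for the impossible-worlds structures with frames in $\Lambda$.

## 3 Expressive Power

Throughout this section, $X$ is one of the thirty classes $\mathrm{Aw}(\Lambda)$ and $\mathrm{Imp}(\Lambda)$. One class is *at least as expressive* as another if every formula satisfiable in the second is satisfiable in the first.

A *valuation* $t$ assigns truth values to the primitive propositions and to the formulas $K_i\varphi$, and is extended to all formulas by the truth tables. Let $F_i(t)=\{\varphi: t\models K_i\varphi\}$. Every possible world determines a valuation, its *state*. We say that $X$ *realizes* $t$ if $t$ is the state of a possible world of a structure in $X$.

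To describe the realizable valuations, we use pairs of formulas that we call *$i$-links*. There are five kinds, in which $\varphi$ is arbitrary:

$$
\begin{array}{lll}
\mathsf k:\ (K_i\varphi,\ \varphi) & \mathsf b:\ (\neg\varphi,\ \neg K_i\varphi) & \mathsf v:\ (\mathit{true},\ K_i\varphi\Rightarrow\varphi)\\[2pt]
\mathsf 4:\ (K_i\varphi,\ K_i\varphi) & \mathsf 5:\ (\neg K_i\varphi,\ \neg K_i\varphi).
\end{array}
$$

The links of the properly serial classes are as follows.

| $\Lambda$ | $\mathrm{Aw}(\Lambda)$ | $\mathrm{Imp}(\Lambda)$ |
|---|---|---|
| KD | k | k |
| KDB | k, b | k, b |
| KD4 | k, v | k, v, 4 |
| KD5 | k, v | k, v, 5 |
| KD45 | k, v | k, v, 4, 5 |

Call $u$ an *$i$-successor* of $t$ if $t\models\alpha$ implies $u\models\beta$ for every $i$-link $(\alpha,\beta)$ of $X$. Two facts are immediate.

- **(S1)** A valuation that satisfies every instance of $K_i\varphi\Rightarrow\varphi$ is its own $i$-successor. This applies if $F_i(t)=\varnothing$. It also applies to every $i$-successor if $X$ has the links $\mathsf v$.
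- **(S2)** For KDB, the $i$-successor relation is symmetric.

An *$X$-family* is a set of valuations with the following property.

- If $X$ is properly serial, each member has an $i$-successor in the set, for every $i$.
- If $X$ is reflexive, each member satisfies all instances of $K_i\varphi\Rightarrow\varphi$, for every $i$.
- If $X$ is nonserial, nothing is required.

**Lemma 3.1.** *Let $X$ be properly serial, and let $(\alpha_1,\beta_1),\dots,(\alpha_m,\beta_m)$ be $i$-links of $X$. If all the $\alpha_j$ hold at a possible world $w$ of a structure in $X$, then all the $\beta_j$ hold at some $v\in R_i(w)\cap W$.*

*Proof.* For links of kinds $\mathsf k$, $\mathsf b$, $\mathsf 4$, and $\mathsf 5$, the semantics and the corresponding frame condition give $\beta_j$ at every $v\in R_i(w)\cap W$. This set is nonempty by D. Under condition 5 the same is true for $\mathsf v$, since $v\in R_i(w)\subseteq R_i(v)$.

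It remains to handle $\mathsf v$ under condition 4. Choose $v_0=w$ and $v_{h+1}\in R_i(v_h)\cap W$. Then $v_h\in R_i(v_g)$ whenever $g<h$. Hence, for each $\varphi$, the formula $K_i\varphi\wedge\neg\varphi$ holds at $v_h$ for at most one $h$. We may take $v=v_h$ for any sufficiently large $h$. ∎

**Theorem 3.2.** *$X$ realizes a valuation if and only if that valuation belongs to an $X$-family.*

*Proof.* Every realized valuation satisfies all formulas valid in $X$. We show that the valuations satisfying all these formulas form a family. Only the properly serial case needs an argument.

Let $t$ be such a valuation, and take finitely many $i$-links $(\alpha_j,\beta_j)$ with $t\models\alpha_j$. Then $\bigwedge_j\alpha_j$ is satisfiable in $X$, so $\bigwedge_j\beta_j$ is too, by Lemma 3.1. Propositional compactness now gives an $i$-successor of $t$ that satisfies all valid formulas.

Conversely, let $t$ belong to a family $\mathcal F$. We build a structure $M(\mathcal F,t)$ whose possible worlds $w$ carry labels $t_w\in\mathcal F$. Its root $\epsilon$ has label $t$.

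If $X$ is nonserial or reflexive, let $W=\{\epsilon\}$. In the reflexive case put $s_i(\epsilon)=\epsilon$. In the nonserial case leave $s_i$ undefined.

If $X$ is properly serial, the possible worlds are finite sequences of agents. For KD we take all sequences, and otherwise we take those with no two equal adjacent entries. Let $t_{wi}$ be an $i$-successor of $t_w$ in $\mathcal F$. Put $s_i(w)=wi$ if this sequence is a world. If it is not, then $w=w'i$ for some $w'$. We then put $s_i(w)=w'$ for KDB, and $s_i(w)=w$ for the other classes. By (S1) and (S2), $t_{s_i(w)}$ is always an $i$-successor of $t_w$.

Let $S_i(w)=\{s_i(w)\}$, or $S_i(w)=\varnothing$ if $s_i$ is undefined. Let $\pi(w)$ agree with $t_w$. For awareness, put
$$R_i(w)=S_i(w),\qquad \mathcal A_i(w)=F_i(t_w).$$
For impossible worlds, let $Z$ contain a world $z_{w,i}$ with $\mathcal C(z_{w,i})=F_i(t_w)$ for each $w$ and $i$, and put
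$$R_i(w)=S_i(w)\cup\{z\in Z:\mathcal C(z)\supseteq F_i(t_w)\}.\tag{1}$$

The frame conditions are clear for the nonserial and reflexive classes and for KD. For KDB, $s_i$ is an involution. For the other three classes, $s_i$ is idempotent, so $S_i(v)=S_i(w)$ when $v=s_i(w)$. This settles the awareness case. For impossible worlds, the links $\mathsf 4$ give $F_i(t_w)\subseteq F_i(t_v)$, and hence $R_i(v)\subseteq R_i(w)$. The links $\mathsf 5$ give the reverse inclusions.

Finally, we show by induction on formulas that the state of $w$ is $t_w$. If $\varphi\notin F_i(t_w)$, then $K_i\varphi$ fails at $w$, either through lack of awareness or because of $z_{w,i}$. If $\varphi\in F_i(t_w)$, then $\varphi$ belongs to $\mathcal A_i(w)$, or holds at every impossible world in $R_i(w)$, as the case may be. It also holds throughout $S_i(w)$, by the definition of a family and the induction hypothesis. Thus $K_i\varphi$ holds at $w$. ∎

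For example, let $n=1$ and write $K$ for $K_1$. A set $F$ is the set of formulas known at some world in $\mathrm{Imp}(\mathrm{KD45})$ iff
$$F\cup\{K\varphi:\varphi\in F\}\cup\{\neg K\varphi:\varphi\notin F\}$$
is propositionally consistent. The last term has no counterpart in HP's characterization [HP07, Theorem 3.4]. Example 3.6 shows that it matters.

**Corollary 3.3.** *$\mathrm{Aw}(\Lambda)$ and $\mathrm{Imp}(\Lambda)$ are equi-expressive unless $\Lambda$ is KD4, KD5, or KD45. In those three cases, $\mathrm{Aw}(\Lambda)$ is strictly more expressive. The thirty classes have exactly eight distinct logics.*

*Proof.* There are at most eight notions of family: the nonserial one, the reflexive one, and one for each of the six sets of links in the table. Removing links preserves families. Theorem 3.2 therefore gives all the asserted inclusions and equalities.

To separate the eight cases, write $K$ for $K_1$. In each row below, $t$ makes $p$ false, $u$ makes $p$ true, and all other agents know nothing. The pair $\{t,u\}$ is a family for the links shown, and $t$ satisfies the formula.

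| Formula | $F_1(t)$ | $F_1(u)$ | Family for | Refuted by |
|---|---|---|---|---|
| $\gamma_1=Kp\wedge K\neg Kp$ | $p,\ \neg Kp$ | $\varnothing$ | k, v, 5 | k, 4 |
| $\gamma_2=KKp\wedge\neg Kp$ | $Kp$ | $p,\ Kp$ | k, v, 4 | k, 5 |
| $\gamma_3=Kp\wedge KK\neg p$ | $p,\ K\neg p$ | $\neg p$ | k, b | k, v |
| $\gamma_4=\neg p\wedge KKp$ | $p,\ Kp$ | $p,\ Kp$ | k, v, 4, 5 | k, b |

Under the links in the last column, no valuation satisfying the formula has a $1$-successor. Neither $\gamma_3$ nor $\gamma_4$ is satisfiable in a reflexive class, and $K(p\wedge\neg p)$ is satisfiable only in the nonserial classes. These five formulas distinguish all eight cases. ∎

We turn to axioms. Let *Prop* be a finite set of schemes that, together with modus ponens (*MP*), axiomatizes propositional logic. Consider also the following axiom and rules.

- ***Ver.*** $K_i\varphi\Rightarrow\varphi$.
- ***Con.*** From $\neg\varphi$ infer $\neg K_i\varphi$.
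- ***Abs***$[\alpha,\beta]$. From $\chi\Rightarrow\neg K_i\big((\beta\wedge\psi)\wedge(\chi\Rightarrow\chi)\big)$ infer $(\chi\wedge\alpha)\Rightarrow\neg K_i\psi$.

The tautology $\chi\Rightarrow\chi$ in *Abs* is essential. It makes the argument of $K_i$ longer than $\chi$, so $\chi$ cannot say whether that argument is known.

The system $\mathrm{AX}_X$ contains *Prop* and *MP*. If $X$ is reflexive, we add *Ver*. If $X$ is properly serial, we add *Con*, and *Abs*$[\alpha,\beta]$ for the $i$-links $(\alpha,\beta)$ of $X$. Each kind of link contributes one scheme per agent, so $\mathrm{AX}_X$ is finite.

**Lemma 3.4.** *Let $X$ be properly serial, and let $(\alpha_1,\beta_1),\dots,(\alpha_m,\beta_m)$ be $i$-links of $X$. If $\mathrm{AX}_X$ proves $\neg(\beta_1\wedge\dots\wedge\beta_m\wedge\varphi)$, then it proves $\neg(\alpha_1\wedge\dots\wedge\alpha_m\wedge K_i\varphi)$.*

*Proof.* Put $\chi_0=\mathit{true}$ and $\chi_j=\chi_{j-1}\wedge\alpha_j$. Working backward, put
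$$\theta_m=\varphi,\qquad \theta_{j-1}=(\beta_j\wedge\theta_j)\wedge(\chi_{j-1}\Rightarrow\chi_{j-1}).$$
The formula $\theta_0$ is propositionally equivalent to $\beta_1\wedge\dots\wedge\beta_m\wedge\varphi$. So $\neg\theta_0$ is provable, and *Con* yields $\chi_0\Rightarrow\neg K_i\theta_0$. The rule *Abs*$[\alpha_j,\beta_j]$ takes $\chi_{j-1}\Rightarrow\neg K_i\theta_{j-1}$ to $\chi_j\Rightarrow\neg K_i\theta_j$. After $m$ steps we have $\chi_m\Rightarrow\neg K_i\varphi$. ∎

**Theorem 3.5.** *$\mathrm{AX}_X$ is sound and strongly complete for $X$: every theorem is valid, and every consistent set of formulas is satisfiable.*

*Proof.* For soundness, *Ver* follows from T and *Con* follows from D. To check *Abs*, suppose that its conclusion is not valid. By Theorem 3.2, $\chi\wedge\alpha\wedge K_i\psi$ holds at the root of some $M=M(\mathcal F,t)$. Let
$$\theta=(\beta\wedge\psi)\wedge(\chi\Rightarrow\chi).$$
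The only possible world in $R_i(\epsilon)$ is $s_i(\epsilon)$. Its state is an $i$-successor of $t$, so it satisfies $\beta$ and $\psi$, and hence $\theta$.

Form $M'$ by adding $\theta$ to $\mathcal A_i(\epsilon)$, or to every set $\mathcal C(z)$, while keeping the frame fixed. Then $M'\in X$. By induction, a formula that does not have $\theta$ as a proper subformula keeps its truth value at every possible world. This applies to $\chi$ and to $\theta$. Thus $\chi\wedge K_i\theta$ holds at $(M',\epsilon)$, and the premise is not valid.

For completeness, let $\mathcal F$ consist of the valuations that satisfy all theorems. Every consistent set is satisfied by a member of $\mathcal F$, so it suffices to show that $\mathcal F$ is a family. This is immediate unless $X$ is properly serial.

In that case, fix $t\in\mathcal F$ and an agent $i$. If $F_i(t)=\varnothing$, apply (S1). Otherwise choose $\varphi\in F_i(t)$, and suppose that $t$ has no $i$-successor in $\mathcal F$. By compactness, there are $i$-links $(\alpha_j,\beta_j)$ such that $t\models\bigwedge_j\alpha_j$ and $\neg\bigwedge_j\beta_j$ is provable. By Lemma 3.4, $\neg(\bigwedge_j\alpha_j\wedge K_i\varphi)$ is a theorem. It is false under $t$, a contradiction. ∎

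**Example 3.6.** For one agent, [HP07, Theorem 3.5(b)] asserts that $\mathrm{Imp}(\mathrm{KD45})$ is axiomatized by propositional reasoning and the axiom
$$\textstyle\bigwedge_jK\varphi_j\Rightarrow\bigvee_hK\psi_h,\quad\text{provided that }\ \bigwedge_j\varphi_j\Rightarrow\bigvee_hK\psi_h\ \text{ follows from }\textit{Ver}.$$
Take $t$ and $u$ from the row for $\gamma_1$. If $t\models\bigwedge_jK\varphi_j$, then $u\models\bigwedge_j\varphi_j$. But $u$ satisfies *Ver* and satisfies no formula $K\psi$, so the proviso fails. Hence $t$ satisfies every instance of the axiom. The formula $\neg(Kp\wedge K\neg Kp)$ is therefore unprovable in that system, although it is valid in $\mathrm{Imp}(\mathrm{KD45})$. ∎

One might hope to replace *Abs* by rules of a more conventional kind. We now show that this cannot be done.

A *schematic rule* is a finite list of premises with a conclusion, applied under arbitrary substitutions for primitive propositions. An axiom scheme is a rule with no premises. A rule is *structure-sound* for $X$ if, in each structure in $X$, validity of the premises of an instance implies validity of its conclusion. Examples are *MP*, all valid axiom schemes, and, in serial classes, *Con*.

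A set of rules is *bounded* if there is a common bound on the number of subformulas $K_i\psi$ occurring in any one rule. Every finite set of rules is bounded.

**Theorem 3.7.** *If $X$ is properly serial, no bounded set of structure-sound schematic rules is complete for $X$. In particular, finitely many axiom schemes and MP do not suffice.*

*Proof.* Choose $m\ge2$ so that each rule has fewer than $m$ subformulas $K_1\psi$. Let $\varphi_l=p_l$ for $l<m$, and let $\varphi_m=\neg(p_1\wedge\dots\wedge p_{m-1})$. By seriality,
$$\delta=\neg(K_1\varphi_1\wedge\dots\wedge K_1\varphi_m)$$
is valid.

For each $k\le m$, choose a truth assignment that satisfies $\varphi_l$ for all $l\ne k$. Extend it to two valuations $t_k$ and $u_k$. Put $F_1(t_k)=\{\varphi_1,\dots,\varphi_m\}$, and let all other sets $F_j(t_k)$ and $F_j(u_k)$ be empty. Let $\mathcal G$ consist of these $2m$ valuations. Since $\delta$ fails under $t_1$, it suffices to show that every rule preserves truth throughout $\mathcal G$.

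Fix a rule, let $S$ be its set of subformulas, and let $\sigma$ be a substitution under which its premises hold throughout $\mathcal G$. For $g\in\mathcal G$, define a valuation $g'$ by
$$g'\models p\iff g\models\sigma p,\qquad g'\models K_j\psi\iff K_j\psi\in S\text{ and }g\models K_j\sigma\psi.$$
Then $g'\models\xi$ iff $g\models\sigma\xi$, for every $\xi\in S$.

All the $t'_l$ have the same set $G=F_1(t'_l)$, and $|G|<m$. So some $\varphi_k$ is not in $\sigma G$. It follows that both $t'_k$ and $u'_k$ satisfy $G$. For KDB, $u'_k$ is a $1$-successor of every $t'_l$. For the other classes, $t'_k$ is. All remaining successors are supplied by (S1). Thus $\mathcal G'=\{g':g\in\mathcal G\}$ is an $X$-family.

Every possible world of $M(\mathcal G',g')$ has its state in $\mathcal G'$. The premises of the rule are therefore valid in this structure, and so is its conclusion. In particular, $g'$ satisfies the conclusion. Hence $g$ satisfies its $\sigma$-instance. ∎

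**Corollary 3.8.** *For every $n$, satisfiability of $\mathcal L^K_n$ in $X$ is NP-complete.*

*Proof.* Hardness is inherited from propositional logic. For the upper bound, let $\varphi$ hold at the root of $M(\mathcal F,t)$. We may assume that $X$ is properly serial, since otherwise there is already only one possible world.

Assign a world to each occurrence of a subformula of $\varphi$, starting with $\epsilon$ for $\varphi$ itself. If a Boolean compound is assigned $w$, assign $w$ to its immediate subformulas. If $K_i\psi$ is assigned $w$, assign $s_i(w)$ to this occurrence of $\psi$. The set $W_0$ of assigned worlds is closed under prefixes and has at most $|\varphi|$ elements.

Keep only $W_0$ and, for impossible worlds, the $z_{w,i}$ with $w\in W_0$. Whenever $s_i(w)\notin W_0$, reset $s_i(w)=w$. Define $R_i$ as before. A reset occurs only when the child $wi$ has been deleted. Except for KD, no remaining world other than $w$ is then mapped to $w$ by $s_i$. So the frame conditions still hold.

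No value of $s_i$ used in the assignment has changed. By induction, each occurrence keeps its truth value at its assigned world. Finally, restrict the truth assignments, the awareness sets, and the sets $\mathcal C(z)$ to subformulas of $\varphi$. The result has polynomial size and can be guessed and checked. ∎

## 4 Adding Probability

The language $\mathcal L^{K,QU}_n$ also allows *$i$-likelihood formulas*
$$a_1\ell_i(\varphi_1)+\dots+a_k\ell_i(\varphi_k)\ge c,$$
where the coefficients and $c$ are integers and the $\varphi_j$ are arbitrary formulas of the language. Other comparisons are abbreviations. Valuations now also assign truth values to likelihood formulas.

A *probabilistic structure* adds, for each agent $i$ and $w\in W$, a discrete probability distribution $\mu_{i,w}$ concentrated on $R_i(w)$. We require *uniformity*:
$$\mu_{i,v}=\mu_{i,w}\quad\text{for all }v\in R_i(w)\cap W.$$
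This extends HP's use of a single distribution. As in their proofs, a world in $R_i(w)$ may have probability $0$. The value of $\ell_i(\varphi)$ at $w$ is the $\mu_{i,w}$-probability of the worlds, possible or impossible, where $\varphi$ is true.

We write $\mathrm{Aw}^P(\Lambda)$ and $\mathrm{Imp}^P(\Lambda)$ for the resulting classes. A probabilistic awareness structure is necessarily serial, so for awareness we consider the nine serial frame classes. For impossible worlds we consider all fifteen. In particular, $\mathrm{Imp}^P(\mathrm{K45})$ is the probabilistic KD45$^-$ class of HP.

Let $\mathrm{AX}^0$ consist of *Prop*, *MP*, and the following axioms, which are sound in all these classes.

- ***Ineq.*** Every Boolean combination of linear inequalities that is valid over the reals, with its variables replaced by terms $\ell_i(\varphi)$ for one agent $i$.
- ***Bound.*** $0\le\ell_i(\varphi)\le1$.
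- ***Cert.*** $K_i\varphi\Rightarrow\ell_i(\varphi)=1$.

We use *Ineq* as follows. Suppose that $t$ satisfies all its instances, and take any finite set of $i$-likelihood formulas. Then real numbers can be assigned to their terms so that each formula receives its truth value under $t$. Otherwise, the negation of the corresponding conjunction of literals would be an instance of *Ineq*.

**Example 4.1.** The systems of [HP07, Theorems 4.1 and 4.2] have $K\varphi\Rightarrow\ell(\varphi)>0$ in place of *Cert*. This is too weak. Let $t$ make $p$ true and have $F_1(t)=\{p\}$. Let it evaluate likelihood formulas by an ordinary distribution on truth assignments that gives $p$ probability $1/2$.

Then $t$ satisfies HP's weaker axiom, *Ver*, and all their axioms for probability. Their remaining axioms, *WVer*, $DC^P$, and $KC^P$, follow from these. So $Kp\wedge2\ell(p)=1$ is consistent with all five systems. It is not satisfiable in any probabilistic structure. ∎

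For $X=\mathrm{Aw}^P(\Lambda)$, let $\mathrm{AX}_X$ extend $\mathrm{AX}^0$ by the following, where $\lambda$ ranges over $i$-likelihood formulas.

- ***Add.*** $\ell_i(\mathit{true})=1$ and $\ell_i(\varphi\wedge\psi)+\ell_i(\varphi\wedge\neg\psi)=\ell_i(\varphi)$.
- ***Equiv.*** From $\varphi\Leftrightarrow\psi$ infer $\ell_i(\varphi)=\ell_i(\psi)$.
- ***Unif.*** $\lambda\Rightarrow\ell_i(\lambda)=1$ and $\neg\lambda\Rightarrow\ell_i(\lambda)=0$.

If $\Lambda$ is reflexive, add *Ver*. If $\Lambda$ is symmetric (that is, KDB, KTB, or S5), add

- ***PVer.*** $\ell_i(K_i\varphi)>0\Rightarrow\varphi$.

The last axiom cannot be stated without nesting.

**Theorem 4.2.** *For each serial $\Lambda$ and $X=\mathrm{Aw}^P(\Lambda)$, the system $\mathrm{AX}_X$ is sound and complete for $\mathcal L^{K,QU}_n$ with respect to $X$.*

*Proof.* *Unif* is sound by uniformity. For *PVer*, if $\ell_i(K_i\varphi)>0$ holds at $w$, then $K_i\varphi$ holds at some $v\in R_i(w)$, and $w\in R_i(v)$ by symmetry. The rest of soundness is immediate.

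Fix $\varphi$, and let $d$ be its nesting depth, counting both knowledge and likelihood. Let $\Sigma_r$ be the set of its subformulas of depth at most $r$. An *$r$-type* is a truth assignment to $\Sigma_r$ that respects $\neg$ and $\wedge$.

For $r\ge1$, an *$i$-witness* for an $r$-type $t$ is a set $U$ of $(r-1)$-types, with positive weights summing to $1$, such that the following hold.

- **(W1)** If $\ell_i(\psi)$ is read as the total weight of the types satisfying $\psi$, each $i$-likelihood formula in $\Sigma_r$ gets its value in $t$.
- **(W2)** Every member of $U$ agrees with $t$ on the $i$-likelihood formulas in $\Sigma_{r-1}$.
- **(W3)** If $K_i\psi$ is true in $t$ or in some member of $U$, then $\psi$ is true in every member of $U$.
- **(W4)** If $\Lambda$ is reflexive and $K_i\psi$ is true in $t$, or if $\Lambda$ is symmetric and $K_i\psi$ is true in some member of $U$, then $\psi$ is true in $t$.

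Let $J$ be a set of agents. Every $0$-type is *$J$-good*. An $r$-type with $r\ge1$ is *$J$-good* if, for each $i\in J$, it has an $i$-witness whose members are $(\{1,\dots,n\}\setminus\{i\})$-good. A type is *good* if it is $\{1,\dots,n\}$-good.

*Step 1: if $\varphi$ is consistent, it is true in a good $d$-type.* We show by induction on $r$ that, if a valuation $t$ satisfies all theorems, its restriction to $\Sigma_r$ is good.

Let $r\ge1$ and fix $i$. For an $(r-1)$-type $u$, let $\hat u$ be the conjunction of the formulas true in $u$ and the negations of those false in $u$. The formulas $\hat u$ are mutually exclusive and exhaustive.

From *Add* and *Equiv*, a refutable formula provably has likelihood $0$, and likelihood is provably additive on disjoint formulas. With *Bound*, it is monotone under provable implication. Thus the following are theorems:
$$\ell_i(\hat u)\ge0,\qquad \sum_u\ell_i(\hat u)=1,\qquad \ell_i(\psi)=\sum_{u\models\psi}\ell_i(\hat u)\quad(\psi\in\Sigma_{r-1}),\tag{2}$$
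and so is $\ell_i(\hat u)=0$ whenever $\hat u$ is inconsistent. We also have
$$\vdash\ \ell_i(K_i\psi)>0\Rightarrow\ell_i(\psi)=1.\tag{3}$$
To see this, let $\lambda$ be $\ell_i(\psi)\ge1$. *Cert* and monotonicity give $\ell_i(K_i\psi)\le\ell_i(\lambda)$, while *Unif* gives $\neg\lambda\Rightarrow\ell_i(\lambda)=0$. Together with *Bound*, these yield (3).

Using *Ineq*, assign real numbers to terms so that all the following formulas get their values under $t$: those in (2), the formulas $\ell_i(\hat u)=0$, the $i$-likelihood formulas in $\Sigma_r$, and the formulas $\ell_i(\psi)=0$ and $\ell_i(\psi)=1$ for $\psi\in\Sigma_{r-1}$. Let $U$ contain the types $u$ for which $\ell_i(\hat u)$ gets a positive value, and use these values as weights.

Then (W1) follows from (2), and (W2) from *Unif*. Condition (W3) follows from *Cert* and (3), and (W4) from *Ver* and *PVer*. For $u\in U$, the formula $\hat u$ is consistent. So $u$ is the restriction of a valuation satisfying all theorems, and is good by the induction hypothesis.

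*Step 2: if $\varphi$ is true in a good $d$-type, it is satisfiable.* We build a finite tree of worlds labeled by types. The root has the given type, and all agents are to be processed there.

To process agent $i$ at a world $v$ labeled by a $0$-type, let $R_i(v)=\{v\}$, with probability $1$ on $v$. For any other label, choose an $i$-witness as in the definition of goodness. Create a child of $v$ for each of its members, and write $U$ for this set of children. Put
$$R_i(v)=\begin{cases}U\cup\{v\}&\text{if $\Lambda$ is reflexive,}\\U&\text{otherwise,}\end{cases}\qquad R_i(u)=\begin{cases}U\cup\{v\}&\text{if $\Lambda$ is symmetric,}\\U&\text{otherwise,}\end{cases}$$
for $u\in U$. At $v$ and at every $u\in U$, agent $i$'s distribution is given by the weights. The agents other than $i$ are then processed at each child.

The structure is uniform. Its frame is KD45 if $\Lambda$ is neither reflexive nor symmetric, S4 if $\Lambda$ is only reflexive, KDB if it is only symmetric, and S5 if it is both. In each case the frame belongs to $\Lambda$.

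Let $\pi$ agree with the labels. Let $\mathcal A_i(v)$ consist of the $\psi$ such that $K_i\psi$ is true in the label of $v$. We show by induction on formulas that each world agrees with its label wherever the label is defined. If $K_i\psi$ is false in a label, it fails through lack of awareness. If it is true there, (W3), (W4), and the induction hypothesis give $\psi$ at all accessible worlds. An $i$-likelihood formula has the correct value at $v$ by (W1), and hence at each $u\in U$ by uniformity and (W2). So $\varphi$ holds at the root. ∎

For $X=\mathrm{Imp}^P(\Lambda)$, we extend the definitions of Section 3 in two ways.

- If $\Lambda$ is properly serial, the pairs $(\lambda,\lambda)$ and $(\neg\lambda,\neg\lambda)$, for $i$-likelihood formulas $\lambda$, are additional $i$-links.
- For every $\Lambda$, the members of an $X$-family must satisfy all instances of *Ineq*, *Bound*, and *Cert*.

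Let $\mathrm{AX}_X$ consist of $\mathrm{AX}^0$, the schemes of $\mathrm{AX}_{\mathrm{Imp}(\Lambda)}$, and *Abs* for the additional links.

**Lemma 4.3.** *Let $X=\mathrm{Imp}^P(\Lambda)$, let $t$ belong to an $X$-family, and let $\Sigma$ be a finite set of formulas closed under subformulas. Define $W$, $s_i$, and $t_w$ as in Theorem 3.2. There is a structure in $X$ with possible worlds $W$ and $R_i(w)\cap W=S_i(w)$, in which each $w$ agrees with $t_w$ on $\Sigma$.*

*Proof.* Fix $i$ and $w$. Consider the $i$-likelihood formulas in $\Sigma$, together with $\ell_i(\psi)\ge0$, $\ell_i(\psi)\le1$, and $\ell_i(\psi)\ge1$ for $\psi\in\Sigma$. By *Ineq*, there are values $x_\psi$ for the terms $\ell_i(\psi)$ that give these formulas their truth values under $t_w$. By *Bound*, $x_\psi\in[0,1]$.

Let $0=r_0<\dots<r_h=1$ list the numbers $x_\psi$ together with $0$ and $1$. For $g=1,\dots,h$, add to $Z$ a world $y_g$ with
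$$\mathcal C(y_g)=\{\psi:\psi\notin\Sigma\text{ or }x_\psi\ge r_g\},\qquad \mu_{i,w}(y_g)=r_g-r_{g-1}.$$
Use the same solution and the same new worlds whenever the same system of inequalities arises. The additional links make the systems at $w$ and $s_i(w)$ equal, so uniformity holds.

Define $R_i$ by (1), with the enlarged set $Z$. *Cert* gives $F_i(t_w)\subseteq\mathcal C(y_g)$, so $\mu_{i,w}$ is concentrated on $R_i(w)$. For $\psi\in\Sigma$, the probability of $\psi$ is
$$\sum_{g\ge1:\ r_g\le x_\psi}(r_g-r_{g-1})=x_\psi.$$
So the likelihood formulas in $\Sigma$ have the required values. The frame conditions and the remaining cases of the induction are checked exactly as in Theorem 3.2. ∎

**Theorem 4.4.** *For each of the fifteen classes $X=\mathrm{Imp}^P(\Lambda)$, the system $\mathrm{AX}_X$ is sound and complete for $\mathcal L^{K,QU}_n$ with respect to $X$.*

*Proof.* By uniformity, Lemma 3.1 holds with the additional links. The first half of the proof of Theorem 3.2 then shows that the valuations satisfying all valid formulas form an $X$-family. Thus every satisfiable formula holds at the root of a structure given by Lemma 4.3, for any $\Sigma$ containing it.

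For soundness, only *Abs* needs attention. Take $\Sigma$ to contain $\chi\wedge\alpha\wedge K_i\psi$ and the formula $\theta$ from the proof of Theorem 3.5. As in that proof, $\theta$ holds at $s_i(\epsilon)$. Add $\theta$ to every set $\mathcal C(z)$, keeping the frame and the distributions fixed. A formula that does not have $\theta$ as a proper subformula contains neither $K_j\theta$ nor a term $\ell_j(\theta)$, and by induction it keeps its truth values. So $\chi\wedge K_i\theta$ is satisfiable, as required.

For completeness, (S1) and Lemma 3.4 remain true with the additional links. The proof of Theorem 3.5 therefore shows that the valuations satisfying all theorems form an $X$-family. Lemma 4.3 then provides a model of any consistent formula. ∎

**Corollary 4.5.** *If $\Lambda$ is KD4, KD5, or KD45, then $\mathrm{Aw}^P(\Lambda)$ and $\mathrm{Imp}^P(\Lambda)$ are incomparable in expressive power. For every other serial $\Lambda$, the class $\mathrm{Imp}^P(\Lambda)$ is strictly more expressive.*

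*Proof.* The formula $\ell_1(p)+\ell_1(\neg p)\ge2$ fails in every awareness structure. It holds in an S5 structure with one possible world, where all probability lies on an impossible world at which every formula is true.

If $\Lambda$ is KD, KDB, or reflexive, the states of any structure in $\mathrm{Aw}^P(\Lambda)$ form an $\mathrm{Imp}^P(\Lambda)$-family. Lemma 4.3 gives the required inclusion.

Both $\gamma_1$ and $\gamma_2$ are satisfiable in $\mathrm{Aw}^P(\mathrm{KD45})$. To see this, take the awareness structures of Theorem 3.2 and let $\mu_{i,w}$ give probability $1$ to $s_i(w)$. Each of $\mathrm{Imp}^P(\mathrm{KD4})$, $\mathrm{Imp}^P(\mathrm{KD5})$, and $\mathrm{Imp}^P(\mathrm{KD45})$ excludes at least one of the two formulas. ∎

**Corollary 4.6.** *Among all the classes in this paper, those with no bounded, complete set of structure-sound schematic rules are exactly $\mathrm{Aw}(\Lambda)$, $\mathrm{Imp}(\Lambda)$, and $\mathrm{Imp}^P(\Lambda)$ for properly serial $\Lambda$.*

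*Proof.* For every other class, $\mathrm{AX}_X$ is such a set, if we count each choice of integer coefficients as a separate scheme.

By Theorem 3.7, it remains only to treat $\mathrm{Imp}^P(\Lambda)$. In the proof of that theorem, let every valuation $g$ and $g'$ evaluate likelihood formulas by reading every term as $1$. The equivalence of $g'\models\xi$ and $g\models\sigma\xi$ still holds for $\xi\in S$. The set $\mathcal G'$ respects the additional links and satisfies *Ineq*, *Bound*, and *Cert*. The proof now goes through, using Lemma 4.3 with $\Sigma=S$ in place of $M(\mathcal G',g')$. ∎

For the complexity bounds we use two standard facts. First, solvability of a system of strict and nonstrict linear inequalities with integer coefficients is decidable in polynomial time, and a solvable system has a rational solution of polynomial size [Sc86]. Second, for $n\ge2$, ordinary $n$-agent KD45 has the finite model property and a PSPACE-complete satisfiability problem [HM92].

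**Corollary 4.7.** *Satisfiability of $\mathcal L^{K,QU}_n$ in $\mathrm{Imp}^P(\Lambda)$ is NP-complete for every $n$. In $\mathrm{Aw}^P(\Lambda)$, it is NP-complete for $n=1$ and PSPACE-complete for $n\ge2$.*

*Proof.* NP-hardness is clear. For impossible worlds, apply the pruning of Corollary 3.8 to the structure of Lemma 4.3. Occurrences inside likelihood terms need no assigned world, since all probability lies on impossible worlds. Keep the distributions of the surviving worlds, together with their supports. This preserves uniformity and the values of likelihood formulas. Each support has at most $|\varphi|+1$ worlds, and the numbers $x_\psi$ can be chosen rational and of polynomial size. So there is a model of polynomial size.

For awareness, soundness and the two steps of Theorem 4.2 show that $\varphi$ is satisfiable iff it is true in a good $d$-type. Condition (W1) depends only on a convex combination of vectors in $\{0,1\}^{\Sigma_{r-1}}$. By Carathéodory's theorem, at most $|\Sigma_{r-1}|+1$ members of a witness suffice to produce that combination. Discarding the others preserves (W2)–(W4).

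We can therefore guess the types in a witness and test for suitable weights in polynomial time. If $n=1$, the members of the witness need no further test, so the problem is in NP. In general, we test them one at a time, with recursion depth at most $d$. This uses nondeterministic polynomial space, which equals PSPACE.

For PSPACE-hardness, we use the familiar reading of belief as probability $1$ [Ha91]. Translate the KD45 operator $\Box_i\psi$ recursively as $\ell_i(\psi)\ge1$. Given a finite KD45 Kripke structure with accessible sets $Q_i(w)$, let $\mu_{i,w}$ be the uniform distribution on $Q_i(w)$, and put
$$R_i(w)=\{v:Q_i(v)=Q_i(w)\}.$$
With arbitrary awareness sets, this is a structure in $\mathrm{Aw}^P(\mathrm{S5})$, and hence in every $\mathrm{Aw}^P(\Lambda)$. Conversely, in any probabilistic awareness structure, the supports of the distributions form a KD45 frame, by uniformity. In both directions, a formula and its translation hold at the same worlds. ∎

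## 5 Conclusion

For knowledge alone, awareness and impossible worlds come apart exactly when the frames are serial and transitive or Euclidean, but need not be reflexive. In those cases, impossible worlds pass information about what an agent knows between a world and its successors, while awareness sets need not.

Probability separates the approaches over every serial frame class. With two or more agents, it also gives them different complexity classifications. An awareness structure must support a probability distribution with many logically coherent worlds, each carrying the beliefs of the other agents. An impossible-worlds structure can place all its probability on worlds that impose no further obligations.
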